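\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\rk{\operatorname{rk}}
\def\End{\mathcal{E}nd}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\W{{\mathcal W}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title[Stable Ulrich bundles from direct sums]{Stable Ulrich bundles on a general blow--up of the plane from direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciliberto, Flamini and Knutsen proved that the plane blown up at $n\geq 2$ very general points carries slope--stable Ulrich bundles of every rank, and they computed the dimension of a reduced component of the moduli space in each rank. We give a short proof, without iterated extensions or induction on the rank: a first--order argument shows that a suitable direct sum of Ulrich bundles deforms to a stable one. We also determine all Ulrich line bundles for the polarizations in question.
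\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a very ample divisor on a smooth complex projective surface $X$. Call a sheaf \emph{acyclic} if all of its cohomology groups vanish. A vector bundle $\E$ on $X$ is \emph{Ulrich} if $\E(-H)$ and $\E(-2H)$ are acyclic (see \cite{ESW,Be} for background). Ulrich bundles are always semistable, and direct sums provide examples of large rank as soon as one example is known. The difficulty is to find stable ones.

Let $X_n$ be the blow--up of $\PP^2$ at $n\geq 2$ very general points, polarized by the curves of degree $m$ through the points. Assume that this polarization is very ample and that $m<2\sqrt n$ or $(n,m)=(2,3)$. Let $\epsilon_r\in\{0,1\}$ be the residue of $r$ modulo $2$, and put
\begin{equation}\label{eq:h}
h=\begin{cases}\frac12(m^2-3)&\text{for $m$ odd},\\[2pt] \frac12(m^2-m-2)&\text{for $m$ even}.\end{cases}
\end{equation}
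The main theorem of Ciliberto, Flamini and Knutsen \cite[Thm.~4.8]{CFK} states that $X_n$ has slope--stable Ulrich bundles of each rank $r\geq1$, and that their moduli space has a reduced irreducible component of dimension $\frac12(r^2-\epsilon_r)(h-1)+\epsilon_{r+1}$. Their proof follows the method of Casanellas and Hartshorne \cite{CH}, of which a general version is given in \cite{Va}. One builds a tower of non--split extensions, computes their cohomology recursively, and proves that they are simple. One then shows, by induction on the rank, that the extensions depend on fewer parameters than their deformations and that the general deformation is stable.

Here we treat each rank directly. Take two suitable Ulrich line bundles $L_0$ and $L_1$, and consider
$$
L_0^{\oplus\lfloor r/2\rfloor}\oplus L_1^{\oplus\lceil r/2\rceil}.
$$
Every destabilizing subbundle $\cS$ of this bundle is a direct summand, and a one--line computation shows that its complement $\Q$ satisfies $H^1(\cS^*\otimes\Q)\neq0$. A non--zero class in this group is a direction in which the bundle deforms and $\cS$ cannot follow. Properness of the Quot scheme and generic smoothness then give stability of the general deformation (Propositions \ref{prop:def} and \ref{prop:lines}). The line bundles are also obtained directly from the definition, with no use of linear systems of nodal curves. In fact Theorem \ref{thm:line} lists all Ulrich line bundles, and contains \cite[Thms.~2.1 and 3.2]{CFK}.

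One point in the statement needs care. In \cite{CFK} the number $h$ is given both by \eqref{eq:h} and as $h^1(L_1-L_0)$. These two values differ when $m$ is even and $n<m(m+2)/4$ (Remark \ref{rem:h}). The argument above proves the theorem with the second value for all $(n,m)$. In \S\ref{ssec:rest} we use another direct sum to obtain the value \eqref{eq:h} in this range too, so the theorem holds under either reading (Theorem \ref{thm:main}).

We use no result of \cite{CFK}, but the bundles $L_0,L_1$ are theirs, and the two divisors in \eqref{eq:two} already occur in their proof. The first--order argument goes back to the study of filtrations in complete families by Dr\'ezet and Le Potier \cite{DLP}; see also \cite[Prop.~2.2.7]{HL}, \cite{CoH} and, for quivers, \cite{Sc}. Deforming a direct sum to a stable sheaf is also a known idea. It is applied to Ulrich bundles on cubic fourfolds in \cite{FK}, and it can be studied through local quiver models \cite{LP,To,BC}, for which Proposition \ref{prop:def} is an elementary substitute. The construction in \S\ref{ssec:rest} is modelled on the linear resolutions of Ulrich bundles on Veronese surfaces \cite{CG} and on the transfer of Ulrich bundles to blow--ups \cite{Ki}.

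\section{Preliminaries}

\subsection{}
Let $\pi:X_n\to\PP^2$ be the blow--up at $n\geq2$ very general points $p_1,\dots,p_n$, with exceptional curves $E_i$, and let $L$ be the pull--back of the class of a line. As in \cite{CFK}, the symbol $(d;m_1,\dots,m_n)$ stands for $dL-\sum m_iE_i$ or for its line bundle, and exponents indicate repeated entries. The polarization and the canonical class are
$$
H=(m;1^n),\qquad K=(-3;(-1)^n).
$$
We always assume that $H$ is very ample. Then $m\geq3$, because $H\cdot(L-E_1-E_2)>0$. Also $n<\binom{m+2}2$, because $H$ is effective and the points are general.

\begin{lemma}\label{lem:acyclic}
Let $D=(e;c_1,\dots,c_n)$ with all $c_i\in\{-1,0,1\}$, and let $\Gamma=\{p_i: c_i=1\}$. Then $\chi(D)=\frac12(e+1)(e+2)-|\Gamma|$. If $\chi(D)=0$ and $e\geq-2$, then $D$ is acyclic.
\end{lemma}

\begin{proof}
Since $\O_{E_i}(-1)$ is acyclic, replacing an entry $-1$ by $0$ does not change the cohomology. So $D$ has the cohomology of $\mathcal I_\Gamma(e)$ on $\PP^2$, which gives $\chi(D)$. For $e\geq-2$ the sheaf $\O_{\PP^2}(e)$ has no higher cohomology, and evaluation of its sections at $h^0(\O_{\PP^2}(e))$ general points is bijective.
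\end{proof}

\subsection{}
Let $X$ be any smooth projective surface, with very ample divisor $H$ and canonical class $K$. Write $\chi(\A,\B)=\chi(\A^*\otimes\B)$ for vector bundles $\A,\B$, and put $\Phi(x)=H^2\binom{x+2}2$. We use the following standard properties of an Ulrich bundle $\E$ of rank $r$ (see \cite[\S2]{CH}, in particular Theorem 2.9 there).
\begin{itemize}
\item[(U1)] $\E$ is globally generated, $H^1(\E)=0$, and its Hilbert polynomial is $r\Phi$.
\item[(U2)] $\E$ is Gieseker semistable, hence slope--semistable. If $\cS\subset\E$ has the same slope as $\E$ and $\E/\cS$ is torsion--free, then $\cS$ and $\E/\cS$ are Ulrich bundles.
\end{itemize}
The Ulrich condition is open in families. By Serre duality,
\begin{equation}\label{eq:dual}
\E\text{ is Ulrich}\iff \E(-H)\text{ and }\E^*(K+2H)\text{ are acyclic}.
\end{equation}
In particular, if $\E$ is Ulrich then so is $\E^*(K+3H)$.

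\subsection{}
Slope--stability is open in families. At a stable bundle $\E$ with $H^2(\End\,\E)=0$, the moduli space is smooth of dimension $h^1(\End\,\E)=1-\chi(\E,\E)$ \cite[Cor.~4.5.2]{HL}. Such a bundle lies on a unique irreducible component, along which the moduli space is generically smooth. As in \cite{CFK}, we call such a component \emph{reduced}.

We recall the usual construction of a complete family (cf.\ the proof of \cite[Prop.~2.10]{CH}). It does not require the bundle to be simple.

\begin{lemma}\label{lem:family}
Let $\E_0$ be an Ulrich bundle on $X$ with $H^2(\End\,\E_0)=0$. Then $\E_0$ belongs to a family of Ulrich bundles $\E_t$ over a smooth irreducible variety $T$ such that, for all $t\in T$, one has $H^2(\End\,\E_t)=0$ and the Kodaira--Spencer map to $H^1(\End\,\E_t)$ is surjective.
\end{lemma}

\begin{proof}
Choose a surjection $\O_X^{\oplus N}\to\E_0$. In the Quot scheme of $\O_X^{\oplus N}$, consider the open set of quotients $\E$ that are Ulrich bundles with $H^2(\End\,\E)=0$. Let $T$ be its connected component through $\E_0$. A point of $T$ with kernel $\K$ gives an exact sequence
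$$
0\to\End\,\E\to\E^{\oplus N}\to\K^*\otimes\E\to0 .
$$
Since $H^1(\E)=0$, we get $H^1(\K^*\otimes\E)=0$, so $T$ is smooth with tangent space $H^0(\K^*\otimes\E)$ \cite[Props.~2.2.7 and 2.2.8]{HL}. For the same reason the coboundary $H^0(\K^*\otimes\E)\to H^1(\End\,\E)$, which is the Kodaira--Spencer map up to sign, is surjective.
\end{proof}

\section{Ulrich line bundles on $X_n$}

For an integer $d$ put
$$
\delta=\frac{(d-m+1)(d-m+2)}2,\qquad \delta'=\frac{(2m-d-2)(2m-d-1)}2 .
$$
These are non--negative integers. Put also
\begin{equation}\label{eq:k}
k=n-\delta-\delta'=n-\frac{m^2-1}4-\Big(d-\frac{3(m-1)}2\Big)^2 .
\end{equation}

\begin{thm}\label{thm:line}
Up to permuting the multiplicities, the Ulrich line bundles on $(X_n,H)$ are exactly the bundles $(d;2^\delta,1^k,0^{\delta'})$, where $d$ is any integer for which $k\geq0$.
\end{thm}

\begin{proof}
By \eqref{eq:dual}, $M=(d;m_1,\dots,m_n)$ is Ulrich if and only if
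\begin{equation}\label{eq:two}
\begin{aligned}
M-H&=(d-m;\,m_1-1,\dots,m_n-1),\\
K+2H-M&=(2m-3-d;\,1-m_1,\dots,1-m_n)
\end{aligned}
\end{equation}
are acyclic. If $M$ is Ulrich, then $M$ and $K+3H-M$ are globally generated, and intersecting with $E_i$ gives $0\leq m_i\leq2$. For such $m_i$, Lemma \ref{lem:acyclic} shows that both divisors \eqref{eq:two} have $\chi=0$ precisely when $\delta$ of the $m_i$ equal $2$ and $\delta'$ of them equal $0$.

Conversely, let $M$ have this form. Then $\delta,\delta'\leq n<\binom{m+2}2$, which forces $m-2\leq d\leq2m-1$. So both divisors \eqref{eq:two} have degree at least $-2$, and they are acyclic by Lemma \ref{lem:acyclic}.
\end{proof}

The value $d=\lceil 3(m-1)/2\rceil$ gives $k=n-\lfloor m^2/4\rfloor$ and
\begin{equation}\label{eq:mid}
(\delta,\delta')=\begin{cases}\big(\frac{m^2-1}8,\frac{m^2-1}8\big)&\text{for $m$ odd},\\[3pt]
\big(\frac{m(m+2)}8,\frac{m(m-2)}8\big)&\text{for $m$ even}.\end{cases}
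\end{equation}
Here $\delta\geq\delta'\geq1$. If $k\geq0$, permuting the multiplicities gives at least $\binom n\delta\geq n$ bundles. Hence:

\begin{corollary}
If $m\leq2\sqrt n$, there are at least $n$ Ulrich line bundles on $(X_n,H)$.
\end{corollary}

\begin{remark}
By \eqref{eq:k}, the inequality $|2d-3(m-1)|<\sqrt{4n-m^2+1}$ assumed in \cite[Thm.~2.1]{CFK} says that $k\geq1$, so that theorem follows. Taking $m=4$ and $7\leq n\leq10$ gives the list in \cite[Thm.~3.2]{CFK}.
\end{remark}

\section{Stable deformations of direct sums}

In this section $X$ is any smooth complex projective surface with a very ample divisor $H$.

\begin{proposition}\label{prop:def}
Let $\E_0=\A_1\oplus\dots\oplus\A_\nu$, where the $\A_i$ are slope--stable Ulrich bundles, not necessarily distinct. Write $\A_I=\bigoplus_{i\in I}\A_i$. Assume that
\begin{itemize}
\item[(i)] $H^2(\End\,\E_0)=0$;
\item[(ii)] $\chi(\A_I,\A_J)<0$ whenever $I,J$ are non--empty complementary subsets of $\{1,\dots,\nu\}$.
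\end{itemize}
Then $\E_0$ deforms to slope--stable Ulrich bundles, and their moduli space has a reduced irreducible component of dimension $1-\chi(\E_0,\E_0)$.
\end{proposition}

\begin{proof}
Take the family of Lemma \ref{lem:family}, with $0\in T$ corresponding to $\E_0$. Since $H^2(\End\,\E_t)=0$ and $\chi(\E_t,\E_t)$ is constant, it is enough to find one slope--stable $\E_t$.

Let $f:Z\to T$ be the relative Quot scheme, with its reduced structure, of quotients with Hilbert polynomial $j\Phi$ for some integer $0<j<\rk\E_0$. The morphism $f$ is projective. A point $z$ over $t$ is an exact sequence
\begin{equation}\label{eq:dest}
0\to\cS_z\to\E_t\to\Q_z\to0 .
\end{equation}
The sheaf $\Q_z$ is torsion--free, as otherwise the saturation of $\cS_z$ would violate the Gieseker semistability of $\E_t$. So $\cS_z$ and $\Q_z$ are vector bundles by (U2). By (U1) and (U2), every $\E_t$ that is not slope--stable sits in such a sequence. We must therefore show that $f$ is not surjective.

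Let $\cP_z$ be the bundle of endomorphisms of $\E_t$ preserving $\cS_z$:
\begin{equation}\label{eq:P}
0\to\cP_z\to\End\,\E_t\to\cS_z^*\otimes\Q_z\to0 .
\end{equation}
Suppose first that $t=0$. The $\A_i$ are simple objects in the abelian category of Gieseker semistable sheaves with Hilbert polynomial proportional to $\Phi$. Hence the subobject $\cS_z$ of their direct sum has a complement of the form $\A_J$. Thus \eqref{eq:dest} splits, with $\cS_z\simeq\A_I$ and $\Q_z\simeq\A_J$ for complementary $I,J$. Then \eqref{eq:P} splits too, and (i) and (ii) give
\begin{equation}\label{eq:open}
H^2(\cP_z)=0,\qquad \chi(\cS_z,\Q_z)<0 .
\end{equation}
The subset of $Z$ where \eqref{eq:open} fails is closed by semicontinuity, so its image in $T$ is closed and misses $0$. After removing this image, we may assume that \eqref{eq:open} holds on all of $Z$. Then $H^1(\cS_z^*\otimes\Q_z)\neq0$, and \eqref{eq:P} shows that
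\begin{equation}\label{eq:notonto}
H^1(\cP_z)\to H^1(\End\,\E_t)\quad\text{is not surjective, for any $z\in Z$.}
\end{equation}

A tangent vector $v$ to $Z$ at $z$ gives a first--order deformation of $\E_t$ together with a subbundle extending $\cS_z$. In local frames adapted to this subbundle the transition matrices are block triangular, so the Kodaira--Spencer class of $df(v)$ comes from $H^1(\cP_z)$. The Kodaira--Spencer map of $T$ is surjective, so by \eqref{eq:notonto} the differential $df$ is nowhere surjective. By generic smoothness, no component of $Z$ dominates $T$.
\end{proof}

\section{Higher rank Ulrich vector bundles on $X_n$}

From now on we assume that $m<2\sqrt n$ or $(n,m)=(2,3)$. For each $n\geq3$ some such $m$ makes $H$ very ample: $H$ is very ample for $m\geq2\sqrt{n+4}-3$ by \cite[Thm.~1]{ST}, and the interval $[2\sqrt{n+4}-3,\,2\sqrt n)$ has length greater than $1$.

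We fix $d=\lceil3(m-1)/2\rceil$, so that $\delta,\delta'$ are given by \eqref{eq:mid} and $k\geq0$. For $r\geq1$ we put $\alpha=\lfloor r/2\rfloor$ and $\beta=\lceil r/2\rceil$. Then $\beta-\alpha=\epsilon_r$ and $4\alpha\beta=r^2-\epsilon_r$.

\subsection{}
By Theorem \ref{thm:line}, the line bundles
$$
L_1=(d;2^\delta,1^k,0^{\delta'}),\qquad L_0=(d;0^{\delta'},1^k,2^\delta)
$$
are Ulrich. With $u=\min\{\delta-\delta',k\}$, their difference is
$$
L_1-L_0=\big(0;2^{\delta'},1^u,0^{n-2\delta'-2u},(-1)^u,(-2)^{\delta'}\big).
$$
The divisors $\pm(L_1-L_0)$ have $h^0=0$, being non--trivial and orthogonal to $H$. They have $h^2=0$, because their Serre duals have degree $-3$ on the nef class $L$. Riemann--Roch gives
$$
h':=h^1(L_1-L_0)=-\chi(L_0,L_1)=-\chi(L_1,L_0)=4\delta'+u-1\geq3 .
$$

\begin{proposition}\label{prop:lines}
For every $r\geq1$, the moduli space of slope--stable Ulrich bundles of rank $r$ on $X_n$ has a reduced irreducible component of dimension $\frac12(r^2-\epsilon_r)(h'-1)+\epsilon_{r+1}$.
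\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:def} to $\E_0=L_0^{\oplus\alpha}\oplus L_1^{\oplus\beta}$. Condition (i) holds since $h^2(L_i-L_j)=0$ for all $i,j$. Condition (ii) is empty for $r=1$. For $r\geq2$, write $\E_0$ as the sum of two non--zero bundles $\cS=L_0^{\oplus a}\oplus L_1^{\oplus b}$ and $\Q=L_0^{\oplus a'}\oplus L_1^{\oplus b'}$. Then
$$
\chi(\cS,\Q)=(b-a)(b'-a')-(h'-1)(ab'+a'b).
$$
The integers $b-a$ and $b'-a'$ have sum $0$ or $1$, so their product is at most $0$. Moreover $ab'+a'b>0$, because $\cS,\Q\neq0$ and both $L_0$ and $L_1$ occur in $\E_0$. This proves (ii). Finally,
\[
1-\chi(\E_0,\E_0)=1-\epsilon_r+2\alpha\beta(h'-1)=\tfrac12(r^2-\epsilon_r)(h'-1)+\epsilon_{r+1}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:h}
By \eqref{eq:mid}, $h'$ equals the number $h$ of \eqref{eq:h} if and only if $k\geq\delta-\delta'$, that is, if and only if $m$ is odd or $n\geq m(m+2)/4$. The equality $h'=h$ is asserted without this restriction in \cite[Lemma~4.1]{CFK}, where $L_1-L_0$ is written with $n-m(m+2)/4$ zero multiplicities for $m$ even. For $(n,m)=(5,4)$, however, $L_1-L_0=(0;2,1,0,-1,-2)$, so that $h'=4$ and $h=5$.
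\end{remark}

\subsection{}\label{ssec:rest}
This subsection is needed only to obtain the value $h$ when $h\neq h'$. So we assume
$$
m=2s,\qquad s\geq2,\qquad s^2<n<s^2+s .
$$
Then $d=3s-1$, $\delta=\delta'+s$, $\delta'=\binom s2$, $k\geq1$ and $n>m$. We replace $L_0\oplus L_1$ by the following bundle.

\begin{lemma}\label{lem:F}
There is a slope--stable Ulrich bundle $\F$ of rank $2$ on $X_n$ with $c_1(\F)=(2d;3^m,2^{n-m})$, whose restriction to a general $\ell\in|L|$ is $\O_\ell(d)^{\oplus2}$.
\end{lemma}

\begin{proof}
A general matrix of linear forms, whose degeneracy locus has expected codimension $3$, defines a vector bundle $\G$ of rank $2$ on the plane:
$$
0\to\O_{\PP^2}(-1)^{\oplus(m-2)}\to\O_{\PP^2}^{\oplus m}\to\G\to0 .
$$
We have $h^0(\G)=m$ and $h^1(\G)=h^2(\G)=0$, and $\G^*(m-3)\simeq\G(-1)$ is acyclic. The rigid bundle $\O_{\PP^1}(s-1)^{\oplus2}$ has a resolution of the same shape, so by semicontinuity it is the restriction of $\G$ to a general line.

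Fix $\G$. Since $p_1,\dots,p_m$ are general, we can choose linear forms on the fibres of $\G$ at these points, one after the other, so that the induced map $H^0(\G)\to\CC^m$ is bijective. They define a vector bundle $\W$ on $X_n$, with dual exact sequences
\begin{gather*}
0\to\W\to\pi^*\G\to\bigoplus_{i=1}^m\O_{E_i}\to0,\\
0\to\pi^*\G^*\to\W^*\to\bigoplus_{i=1}^m\O_{E_i}(-1)\to0 .
\end{gather*}
The first shows that $\W$ is acyclic. The second, twisted by $K+H=(m-3)L$, shows that $\W^*(K+H)$ is acyclic. So $\F=\W(H)$ is Ulrich by \eqref{eq:dual}, and it has the stated first Chern class and restriction to $\ell$.

If $\F$ is not slope--stable, (U2) gives an Ulrich line subbundle $M=(e;m_1,\dots,m_n)$ with Ulrich quotient. The inclusion $M(-H)\subset\pi^*\G$ gives a non--zero section of $\G(m-e)$ away from the $p_i$, hence on $\PP^2$. So $e\leq m$, and by Theorem \ref{thm:line} at least $\binom{m-1}2$ of the $m_i$ vanish. For $i\leq m$ we have $m_i\neq0$, since the quotient has multiplicity $3-m_i\leq2$. Thus $n\geq m+\binom{m-1}2=s^2+s+(s-1)^2$, a contradiction.
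\end{proof}

\begin{proposition}\label{prop:rest}
In the above range, Proposition \ref{prop:lines} also holds with $h$ in place of $h'$.
\end{proposition}

\begin{proof}
Let $b=\lfloor s/2\rfloor$. Since $b\leq\delta'$ and $s-2b\leq k$, we can permute the multiplicities of $L_1$ to get an Ulrich line bundle $M$ whose first $m$ multiplicities are $2^{s+b},1^{s-2b},0^b$. These add up to $3s$, and all $n$ multiplicities add up to $n+s$. With $c=c_1(\F)$, it follows that
$$
2M\cdot K=c\cdot K=2n-8m+6,\qquad 2M\cdot c=c^2=9m^2-17m+4-4n .
$$
For Ulrich bundles $\A,\B$ on $X_n$, Riemann--Roch and (U1) give
$$
\chi(\A,\B)=\rk(\A)\rk(\B)(2H^2-1)+\rk(\B)\,c_1(\A)\cdot K-c_1(\A)\cdot c_1(\B)
$$
(see \cite[Prop.~2.12]{CH}). Since $H^2=m^2-n$, we obtain
$$
\chi(\F,\F)=4+m-m^2=2(1-h),\qquad \chi(\F,M)=\chi(M,\F)=1-h .
$$

Take $\E_0=\F^{\oplus\alpha}\oplus M^{\oplus\epsilon_r}$. The numbers above are negative and $M$ occurs at most once, so condition (ii) of Proposition \ref{prop:def} holds. The bundle $(\End\,\E_0)(K)$ restricts to a sum of copies of $\O_\ell(-3)$ on a general $\ell\in|L|$. Hence it has no sections, and (i) follows by Serre duality. Finally, $1-\chi(\E_0,\E_0)=1-\epsilon_r+2\alpha\beta(h-1)$, as required.
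\end{proof}

Propositions \ref{prop:lines} and \ref{prop:rest}, with Remark \ref{rem:h}, give the theorem of \cite{CFK}.

\begin{thm}\label{thm:main}
Let $n\geq2$, and let $H=(m;1^n)$ be very ample on $X_n$, with $m<2\sqrt n$ or $(n,m)=(2,3)$. Let $h$ be given by \eqref{eq:h}. Then $(X_n,H)$ has slope--stable Ulrich bundles of every rank $r\geq1$, and their moduli space has a reduced irreducible component of dimension
$$
\tfrac12(r^2-\epsilon_r)(h-1)+\epsilon_{r+1}.
$$
The same holds with $h^1(L_1-L_0)$ in place of $h$. These dimensions are unbounded as $r$ grows, so $X_n$ is Ulrich wild.
\end{thm}

\end{document}
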